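\documentclass[11pt,a4paper]{scrartcl}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}_d}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Geometric Ergodicity of BEKK Multivariate GARCH Models without Algebraic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short and elementary proof is given of the theorem of Boussama, Fuchs and Stelzer on stationarity, geometric ergodicity and $\beta$-mixing of BEKK multivariate GARCH($p,q$) processes. No non-degeneracy of the coefficients is assumed, and zero need only belong to the support of the noise rather than to its interior.

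The proof rests on the observation that a change of the initial value acts, after finitely many steps, as a translation in a linear space on which the accumulated observations have a density.
\end{abstract}

\section{Introduction}

The BEKK model of Engle and Kroner \cite{EK} is a standard way of describing conditional covariance matrices of several time series at once. Its basic stability theorem is due to Boussama, Fuchs and Stelzer \cite[Theorem 2.4]{BFS}, who built on Boussama's thesis \cite{Bou}. For a suitable absolutely continuous noise, a spectral radius condition gives a unique stationary solution and geometric ergodicity. The difficulty is that the associated Markov chain is degenerate. It can be confined to a curved set $W$ of lower dimension, and ergodicity can fail for initial values outside that set. In \cite{BFS} this is handled by extending Mokkadem's theory of polynomial chains \cite{Mok90}. That route uses the dimension and the regular points of real algebraic varieties, and Mokkadem's theorems on images of measures under dominating maps. It then passes through irreducibility, aperiodicity and petite sets.

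We show that the geometry of $W$ need not be studied at all. The recursion is linear in the matrices $\Sigma_n$ and $X_nX_n^t$. The curvature of $W$ comes from the last few observations, whereas the older ones together produce a density on a \emph{linear} space $H$. An admissible change of the initial value shifts their contribution by a vector of $H$. The required regularity of the transition probabilities thus reduces to the continuity of translations in $L^1$. One matrix inequality gives the drift condition, and Harris' theorem finishes the proof. No result of \cite{BFS} or \cite{Mok90} is used.

Several ingredients have earlier sources. From \cite{BFS} we keep the plan of steering the chain to a point $T$ by small noise and comparing transition probabilities near $T$. The approximation of the noise density by a continuous one and the fixed point form of the spectral condition are also taken from there. Reachable subspaces and rank conditions are classical for linear and nonlinear state space models, see \cite{Mok88} and \cite[Chapters 4, 6, 7]{MT}. That two volatility paths fed with the same observations approach each other is the basis of coupling arguments such as \cite{DN}. The form of Harris' theorem and its proof come from \cite{HM,HMS}. Ergodicity results for related models include \cite{FZ} (univariate, order $(1,1)$), \cite{PW} (BEKK-ARCH) and \cite{SV} (continuous time, order $(1,1)$). We know of no earlier proof of the general BEKK theorem that avoids algebraic geometry. The step that makes this possible is Proposition \ref{prop:shift}.

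Section \ref{sec:model} introduces the model and states the theorem. Section \ref{sec:linear} treats general linear recursions with quadratic input, and Section \ref{sec:proof} applies the result to GARCH processes. The appendix contains Harris' theorem, with a proof for completeness.

\subsection*{Notation}
We write $\Sd$, $\Sd^+$ and $\Sd^{++}$ for the symmetric, positive semi-definite and positive definite $d\times d$ matrices, and $x^t$ for the transpose. For symmetric matrices, $D\le D'$ means $D'-D\in\Sd^+$. Tuples of matrices are compared block by block, and the trace of a tuple is the sum of the traces. Euclidean and operator norms are denoted by $|\cdot|$. The total variation norm $\|\cdot\|$ is normalised so that mutually singular probability measures have distance $2$. It does not increase under measurable maps or Markov kernels.

\section{The BEKK Model and the Main Theorem}\label{sec:model}

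A BEKK GARCH($p,q$) process in $\R^d$ satisfies
\begin{equation}\label{eq:model}
 X_n=\Sigma_n^{1/2}\epsilon_n,\qquad
 \Sigma_n=C+\sum_{i=1}^qA_i(X_{n-i}X_{n-i}^t)+\sum_{j=1}^pB_j(\Sigma_{n-j}).
\end{equation}
Here $A_i(D)=\sum_k\bar A_{i,k}D\bar A_{i,k}^t$ and $B_j(D)=\sum_k\bar B_{j,k}D\bar B_{j,k}^t$ are finite sums formed from arbitrary real $d\times d$ matrices. We regard $A_i$ and $B_j$ as linear operators on $\Sd$. In vech coordinates they are the matrices of the same name in \cite{BFS}. All we use is that they map $\Sd^+$ into itself. We take $p,q\ge1$, since a lag with coefficient zero can always be added, and put
\[\Phi:=\sum_{i=1}^qA_i+\sum_{j=1}^pB_j.\]
The process is called \emph{standard} if $C$ and the initial matrices $\Sigma_0,\dots,\Sigma_{1-p}$ are positive definite, and the $\epsilon_n$ are i.i.d., independent of the initial values, with $\EE\epsilon_n=0$ and $\EE\epsilon_n\epsilon_n^t=I_d$. Their distribution is denoted by $\Gamma$.

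The vectors
\[Y_n:=(\Sigma_n,\dots,\Sigma_{n-p+1},X_n,\dots,X_{n-q+1})\]
form a Markov chain on $U:=(\Sd^{++})^p\times(\R^d)^q$. Its kernel $P$ is defined on the closure $\bar U=(\Sd^+)^p\times(\R^d)^q$ as well, and $\Sigma_n\ge C$ for $n\ge1$. The second equation in \eqref{eq:model} defines a polynomial map $\varphi$ with $Y_n=\varphi(Y_{n-1},X_n)$.

For solutions indexed by $\mathbb Z$ we require $\epsilon_n$ to be independent of $(Y_k)_{k<n}$. As in \cite{BFS}, strictly stationary solutions are those given by stationary versions of the chain, and uniqueness means uniqueness in law.

The state space of \cite{BFS} is built from the point
\[T:=(\tilde\Sigma,\dots,\tilde\Sigma,0,\dots,0),\qquad\text{where}\quad\tilde\Sigma=C+\sum_{j=1}^pB_j(\tilde\Sigma).\]
Under (H3) below, $T$ exists, is unique and lies in $U$ (see Section \ref{sec:space}). Let $\mathcal O$ be the set of points obtained from $T$ by applying finitely many of the maps $\varphi(\cdot,x)$, $x\in\R^d$. Let $W$ be the Zariski closure of $\mathcal O$, that is, the set of common zeros of all polynomials vanishing on $\mathcal O$. Finally, for $y=(\Sigma_0,\dots,\Sigma_{1-p},X_0,\dots,X_{1-q})\in\bar U$ put
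\[V(y):=1+\sum_{j=0}^{p-1}\tr\Sigma_{-j}+\sum_{i=0}^{q-1}|X_{-i}|^2.\]

\begin{theorem}\label{thm:main}
Consider a standard GARCH$(p,q)$ model.
\begin{enumerate}[(i)]
\item Assume that
 \begin{enumerate}
 \item[(H1)] $\Gamma$ has a Lebesgue density $\gamma$,
 \item[(H2)] zero belongs to the support of $\Gamma$,
 \item[(H3)] $\Phi$ has spectral radius less than $1$.
 \end{enumerate}
 Then $(Y_n)$ is a positive Harris recurrent and geometrically ergodic chain on $W\cap U$. Its invariant probability measure $\pi$ satisfies, for some $K<\infty$ and $\rho<1$,
 \begin{equation}\label{eq:rate}
 \|P^n(y,\cdot)-\pi\|\le K\rho^nV(y)\qquad(n\ge0,\ y\in W\cap U).
 \end{equation}
 The model has exactly one strictly stationary solution. This solution is geometrically $\beta$-mixing, has $X_n\in L^2$ and $\Sigma_n\in L^1$, and is therefore weakly stationary.
\item If the model has a weakly stationary solution, then (H3) holds.
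\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.4]{BFS}, except that there zero is assumed to be an interior point of the support. We prove \eqref{eq:rate} on an explicit set $S\supseteq W\cap U$. Remark \ref{rem:more} shows that $S$ is the largest possible set of initial values, and that an absolutely continuous component of $\Gamma$ is enough.
\end{remark}

\section{Linear Recursions with Quadratic Input}\label{sec:linear}

Let $E$ be a Euclidean space of dimension $N\ge1$, and let $M:E\to E$ and $J:\Sd\to E$ be linear. For inputs $x_1,x_2,\ldots\in\R^d$, the recursion $w_n=Mw_{n-1}+J(x_nx_n^t)$ with $w_0=w$ has the solution
\begin{equation}\label{eq:solution}
 w_n=M^nw+\sum_{k=1}^nM^{n-k}J(x_kx_k^t).
\end{equation}

\subsection{The Subspace Reached by Old Inputs}

Put
\[H_j:=\operatorname{span}\{M^iJ(xx^t):\ i\ge j,\ x\in\R^d\},\qquad j\ge0.\]
We have $H_{j+1}=MH_j\subseteq H_j$, so this sequence is constant as soon as two consecutive terms agree. The dimension can drop at most $N$ times. Hence, with $H:=H_N$,
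\begin{equation}\label{eq:H}
 H_j=H\quad\text{for all }j\ge N,\qquad MH=H.
\end{equation}
The admissible initial values will be those in the subspace
\[L:=\{w\in E:\ M^Nw\in H\}.\]
It satisfies $ML\subseteq L$ and contains every $J(xx^t)$. Thus \eqref{eq:solution} gives
\begin{equation}\label{eq:modL}
 w_n-M^nw_0\in L\quad\text{for all }n,\qquad\text{and}\qquad w_0\in L\ \Rightarrow\ w_n\in L.
\end{equation}

\subsection{Continuity of the Image Measure}

Given $l>N$, $w\in E$ and a probability measure $\mu$ on $(\R^d)^l$, let $\Pi(w,\mu)$ be the law of $(w_l,x_{l-N+1},\dots,x_l)$ when $w_0=w$ and $(x_1,\dots,x_l)$ has law $\mu$.

\begin{proposition}\label{prop:shift}
There is $l>N$ such that, for every absolutely continuous $\mu$,
\[\|\Pi(w,\mu)-\Pi(0,\mu)\|\to0\qquad\text{as }w\to0\text{ in }L.\]
\end{proposition}

\begin{proof}
(1) Let $r:=\dim H$, which may be zero. There are integers $N\le i_1<\dots<i_r$ and vectors $v_1,\dots,v_r\in\R^d$ such that the vectors $h_k:=M^{i_k}J(v_kv_k^t)$ form a basis of $H$. Indeed, they can be chosen one after another: by \eqref{eq:H}, the vectors $M^iJ(vv^t)$ with $i$ larger than all exponents used so far still span $H$. Fix $l>\max\{N,i_1,\dots,i_r\}$ and consider the polynomial map
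\[G:(\R^d)^l\to H\times(\R^d)^N,\qquad
 G(x):=\Big(\sum_{k=1}^{l-N}M^{l-k}J(x_kx_k^t),\ x_{l-N+1},\dots,x_l\Big).\]

(2) Take a point $x$ with $x_{l-i_k}=v_k$ for $k=1,\dots,r$. Varying $x_{l-i_k}$ in the direction $v_k$ gives the derivative $(2h_k,0)$. Varying the last $N$ inputs gives all of $\{0\}\times(\R^d)^N$. So the differential of $G$ is onto at this point. Some maximal minor of the Jacobian is therefore a non-zero polynomial, and it vanishes only on a Lebesgue null set.

Near every other point, the inverse function theorem turns $G$ into a coordinate projection by a $C^1$ change of variables. Using countably many such neighbourhoods and Fubini's theorem, we see that preimages of null sets under $G$ are null sets. Hence the image of $\mu$ under $G$ has a Lebesgue density $g$ on $H\times(\R^d)^N$.

(3) For $w\in L$ we have $M^lw\in H$, and \eqref{eq:solution} reads
\[(w_l,x_{l-N+1},\dots,x_l)=\Psi\big(G(x)+(M^lw,0)\big),\]
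where $\Psi(h,\xi):=\big(h+\sum_{k=1}^NM^{N-k}J(\xi_k\xi_k^t),\,\xi\big)$ does not depend on $w$. It follows that
\[\|\Pi(w,\mu)-\Pi(0,\mu)\|\le\int_{H\times(\R^d)^N}|g(h-M^lw,\xi)-g(h,\xi)|\,dh\,d\xi.\]
The right-hand side tends to zero with $w$, because translation is continuous in $L^1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We write the model in the form of Section \ref{sec:linear} and then check the two hypotheses of Harris' theorem (Theorem \ref{thm:harris}).

\subsection{GARCH Processes as Linear Recursions}

Let $E:=\Sd^{p+q}$, so that $N=\dim E\ge q$. Define the polynomial map $z$ on $\Sd^p\times(\R^d)^q$ by
\[z(Y_n):=(\Sigma_n,\dots,\Sigma_{n-p+1};\,X_nX_n^t,\dots,X_{n-q+1}X_{n-q+1}^t)\in E.\]
Then $V=1+\tr z$. For $u=(u_1,\dots,u_{p+q})\in E$ put
\begin{align*}
 \Lambda u&:=\sum_{j=1}^pB_j(u_j)+\sum_{i=1}^qA_i(u_{p+i}),\\
 Mu&:=(\Lambda u,u_1,\dots,u_{p-1};\,0,u_{p+1},\dots,u_{p+q-1}).
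\end{align*}
Let $J(D)\in E$ have $D$ in block $p+1$ and zeros elsewhere, and let $c:=(C,0,\dots,0)$. The model \eqref{eq:model} gives
\begin{equation}\label{eq:lin}
 \Sigma_n=C+\Lambda z(Y_{n-1}),\qquad z(\varphi(y,x))=c+Mz(y)+J(xx^t).
\end{equation}
Since $\EE[X_nX_n^t\mid Y_{n-1}]=\Sigma_n$, the means evolve under $\bar M:=M+J\Lambda$:
\begin{equation}\label{eq:mean}
 \EE[z(Y_n)\mid Y_{n-1}]=c+J(C)+\bar Mz(Y_{n-1}).
\end{equation}
The maps $\Phi$, $M$ and $\bar M$ all preserve the order.

\subsection{The Foster--Lyapunov Condition}

\begin{lemma}\label{lem:stable}
Condition (H3) holds if and only if $\bar\Sigma=C+\Phi(\bar\Sigma)$ for some $\bar\Sigma\in\Sd^+$. In that case there are $\theta\in(0,1)$ and $b<\infty$ such that $|M^n|=O(\theta^n)$ and
\begin{equation}\label{eq:drift}
 P^nV\le b(1+\theta^nV)\quad\text{on }\bar U\text{ for all }n\ge0.
\end{equation}
\end{lemma}

\begin{proof}
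We use a standard fact. If a linear map $\Theta$ preserves the order and $\Theta u\le\theta u$ for some $u$ with positive definite blocks, then $|\Theta^n|=O(\theta^n)$. This holds because $\{v:-u\le v\le u\}$ is a bounded neighbourhood of zero, which $\Theta$ maps into $\theta$ times itself.

Under (H3), take $\bar\Sigma:=\sum_{n\ge0}\Phi^n(C)$. Conversely, let $\bar\Sigma$ be as in the statement and put $s:=\max(p,q)$. Since $\bar\Sigma\ge C$ and $C$ is positive definite,
\[\Phi(\bar\Sigma)=\bar\Sigma-C\le\theta^s\bar\Sigma\quad\text{for some }\theta\in(0,1).\]
By the fact above this implies (H3).

Now let
\[u:=(\bar\Sigma,\theta^{-1}\bar\Sigma,\dots,\theta^{1-p}\bar\Sigma;\ \bar\Sigma,\theta^{-1}\bar\Sigma,\dots,\theta^{1-q}\bar\Sigma).\]
Then $\Lambda u\le\theta^{1-s}\Phi(\bar\Sigma)\le\theta\bar\Sigma$, and so $Mu\le\bar Mu\le\theta u$. Thus both $|M^n|$ and $|\bar M^n|$ are $O(\theta^n)$. By \eqref{eq:mean},
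\[\EE[z(Y_n)\mid Y_0=y]=\sum_{k=0}^{n-1}\bar M^k\big(c+J(C)\big)+\bar M^nz(y).\]
Taking traces and using $|z(y)|\le V(y)$ gives \eqref{eq:drift}.
\end{proof}

\subsection{The State Space}\label{sec:space}

Assume (H3). By Lemma \ref{lem:stable}, the equation $u=c+Mu$ has the unique solution $\sum_{n\ge0}M^nc\ge c$. Written block by block, the equation says that the last $q$ blocks vanish and the first $p$ blocks equal one matrix $\tilde\Sigma$ with $\tilde\Sigma=C+\sum_jB_j(\tilde\Sigma)$. Hence $T$ exists, is unique and lies in $U$. Moreover $z(T)=c+Mz(T)$ and $\varphi(T,0)=T$.

Put $w(y):=z(y)-z(T)$. By \eqref{eq:lin},
\begin{equation}\label{eq:w}
 w(\varphi(y,x))=Mw(y)+J(xx^t).
\end{equation}
So $w(Y_n)$ follows the recursion of Section \ref{sec:linear} with inputs $X_n$. Define the closed set
\[S:=\{y\in\bar U:\ w(y)\in L\}.\]

\begin{lemma}\label{lem:space}
We have $T\in W\cap U\subseteq S$, and the chain leaves neither $S$ nor $W\cap U$. Every invariant probability measure on $\bar U$ is concentrated on $S$.
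\end{lemma}

\begin{proof}
By \eqref{eq:modL} and \eqref{eq:w}, each map $\varphi(\cdot,x)$ preserves $S$, and hence $T\in\mathcal O\subseteq S$. The condition $w(y)\in L$ is a system of polynomial equations. It holds on $\mathcal O$, so it holds on $W$. If a polynomial $f$ vanishes on $\mathcal O$, then so does $f(\varphi(\cdot,x))$. Therefore $\varphi(\cdot,x)$ preserves $W$, and it clearly preserves $U$.

Along every path, \eqref{eq:modL} gives $\dist(w(Y_n),L)\le|M^nw(Y_0)|\to0$. For a stationary chain the law of the left-hand side does not depend on $n$, so it vanishes almost surely.
\end{proof}

\subsection{Level Sets are Small}

Assume (H1)--(H3), and take $l$ from Proposition \ref{prop:shift}.

\begin{lemma}\label{lem:cont}
As $y\to T$ in $S$, we have $\|P^l(y,\cdot)-P^l(T,\cdot)\|\to0$.
\end{lemma}

\begin{proof}
Given $Y_0=y$, the law $\mu_y$ of $(X_1,\dots,X_l)$ has the density
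\[\prod_{k=1}^l(\det\Sigma_k)^{-1/2}\,\gamma(\Sigma_k^{-1/2}x_k),\]
where $\Sigma_k\ge C$ is a polynomial function of $(y,x_1,\dots,x_{k-1})$. We claim that $\|\mu_y-\mu_T\|\to0$. If $\gamma$ is continuous, this is Scheff\'e's lemma. In general, $\mu_y$ is the image of $\Gamma^{\otimes l}$ under a map that does not depend on $\Gamma$. Replacing $\gamma$ by a continuous probability density $\tilde\gamma$ therefore moves every $\mu_y$ by at most $l\int|\gamma-\tilde\gamma|$. This can be made arbitrarily small, which proves the claim.

As $N\ge q$, the state $Y_l$ is a fixed function of $(w(Y_l),X_{l-N+1},\dots,X_l)$. The law of this vector is $\Pi(w(y),\mu_y)$. Hence
\[\|P^l(y,\cdot)-P^l(T,\cdot)\|\le\|\mu_y-\mu_T\|+\|\Pi(w(y),\mu_T)-\Pi(0,\mu_T)\|,\]
and the last term tends to zero by Proposition \ref{prop:shift}.
\end{proof}

\begin{lemma}\label{lem:small}
For every $R$ there are $m\ge1$ and $a\in(0,1]$ such that $\|P^m(y,\cdot)-P^m(y',\cdot)\|\le2-a$ for all $y,y'\in S_R:=\{y\in S:V(y)\le R\}$.
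\end{lemma}

\begin{proof}
By Lemma \ref{lem:cont} there is $\tau>0$ such that $\|P^l(y,\cdot)-P^l(T,\cdot)\|\le\frac12$ on the set $S':=\{y\in S:|y-T|<\tau\}$.

If all innovations are zero, then $w(Y_k)=M^kw(Y_0)$. Thus $Y_k\to T$ uniformly for $Y_0$ in the compact set $S_R$. Fix $k\ge1$ for which this gives $|Y_k-T|<\tau/2$. Since $Y_k$ is a continuous function of $(Y_0,\epsilon_1,\dots,\epsilon_k)$, compactness yields $\eta>0$ such that $Y_k\in S'$ whenever $Y_0\in S_R$ and $|\epsilon_1|,\dots,|\epsilon_k|\le\eta$. The latter event has probability $a:=\PP(|\epsilon_1|\le\eta)^k$, which is positive by (H2).

So for $y\in S_R$ we have $P^k(y,\cdot)\ge a\nu_y$, with $\nu_y$ a probability measure on $S'$. By the choice of $\tau$, $\|\nu_yP^l-\nu_{y'}P^l\|\le1$. Therefore
\[\|P^{k+l}(y,\cdot)-P^{k+l}(y',\cdot)\|\le a+2(1-a)=2-a.\qedhere\]
\end{proof}

\subsection{Conclusion of the Proof}

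\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Lemmas \ref{lem:stable} and \ref{lem:small} give the hypotheses of Theorem \ref{thm:harris} on $S$. They also hold on the subset $W\cap U$, which the chain does not leave. On both sets the chain is therefore positive Harris recurrent and satisfies \eqref{eq:rate}. The invariant probability measure $\pi$ is the same for both, by uniqueness on $S$. By Lemma \ref{lem:space} there is no other invariant probability measure on $\bar U$.

Let $(Y_n)_{n\in\mathbb Z}$ be the stationary chain with marginal law $\pi$. It solves \eqref{eq:model} with $\epsilon_n:=\Sigma_n^{-1/2}X_n$, and every strictly stationary solution has the same law. The chain is geometrically $\beta$-mixing by Theorem \ref{thm:harris}, and hence so is its coordinate $(X_n)$. Finally, $\pi(V)<\infty$ gives $X_n\in L^2$ and $\Sigma_n\in L^1$.

(ii) For a weakly stationary solution, $\bar\Sigma:=\EE X_nX_n^t$ does not depend on $n$. As $\epsilon_n$ is independent of $\Sigma_n$, we have $\EE\tr\Sigma_n=\EE|X_n|^2<\infty$ and $\EE\Sigma_n=\bar\Sigma$. Taking expectations in \eqref{eq:model} gives $\bar\Sigma=C+\Phi(\bar\Sigma)$, and Lemma \ref{lem:stable} yields (H3).
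\end{proof}

\begin{remark}\label{rem:more}
\begin{enumerate}[(i)]
\item The set $S$ consists of exactly those initial values from which the chain converges in total variation. Indeed, the subspaces $L_j:=\{w:M^jw\in H\}$ increase and satisfy $L_{j+1}=M^{-1}L_j$, so they equal $L$ for $j\ge N$. Thus $M^nw\in L$ only if $w\in L$. By \eqref{eq:modL}, a chain started at $y\in\bar U\setminus S$ never enters $S$, and $\|P^n(y,\cdot)-\pi\|=2$ for all $n$.

\item The inclusion $W\cap U\subseteq S\cap U$ can be strict. In \cite[Example 2.7]{BFS} one has $d=2$, $p=q=1$, $\bar A_{1,1}=\operatorname{diag}(\alpha,0)$ and $\bar B_{1,1}=\operatorname{diag}(0,\beta)$ with $0<|\alpha|,|\beta|<1$. Here $H=\{0\}$, and $S$ is given by the single equation $(\Sigma_0)_{22}=C_{22}/(1-\beta^2)$. Points of $W$ satisfy $(\Sigma_0)_{12}=C_{12}$ in addition.

\item The extension in \cite[Remark 2.5(iii)]{BFS} also follows. Suppose that $\Gamma\ge a_0\Gamma_0$, where $a_0>0$ and the probability measure $\Gamma_0$ satisfies (H1) and (H2). The proof of Lemma \ref{lem:small} uses no moments of the noise, so it applies to the kernel $P_0$ built from $\Gamma_0$. Since $P^m\ge a_0^mP_0^m$, the lemma holds for $P$ with $a_0^ma$ in place of $a$. The rest of the proof uses neither (H1) nor (H2).
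\end{enumerate}
\end{remark}

\appendix
\section{Harris' Theorem}

The following result is known, cf.\ \cite[Theorem 1.5]{HMS}. The contraction argument is that of Hairer and Mattingly \cite{HM}.

\begin{theorem}\label{thm:harris}
Let $P$ be a Markov kernel on a non-empty Borel subset of a Euclidean space, and let $V\ge1$ be a finite measurable function on that set. Assume that
\begin{enumerate}
\item[(a)] there are $b<\infty$ and $\theta\in(0,1)$ with $P^nV\le b(1+\theta^nV)$ for all $n\ge0$;
\item[(b)] for every $R$ there are $m\ge1$ and $\delta\in(0,1)$ with $\|P^m(y,\cdot)-P^m(y',\cdot)\|\le2-2\delta$ whenever $V(y),V(y')\le R$.
\end{enumerate}
Then $P$ has a unique invariant probability measure $\pi$. It satisfies $\pi(V)<\infty$ and $\|P^n(y,\cdot)-\pi\|\le K\rho^nV(y)$ for all $y$ and $n$, with some $K<\infty$ and $\rho<1$. The chain is positive Harris recurrent, and its stationary version is geometrically $\beta$-mixing.
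\end{theorem}

\begin{proof}
Apply (b) with $R=8b$. The bound in (b) persists when $m$ is increased, so we may assume that $Q:=P^m$ satisfies $QV\le b+V/2$. Put $\kappa:=\delta/(2b)$ and $\|\mu\|_\kappa:=\int(1+\kappa V)\,d|\mu|$. With $v:=V(y)+V(y')$,
\[\|Q(y,\cdot)-Q(y',\cdot)\|_\kappa\le\|Q(y,\cdot)-Q(y',\cdot)\|+\delta+\kappa v/2\le(1-\delta/6)(2+\kappa v).\]
For the second inequality, use (b) if $v\le8b$. Otherwise use $\kappa v>4\delta$ and the trivial bound $2$.

Let $\mu\neq0$ be a signed measure of total mass zero. Integrating the last estimate against $\mu^+(dy)\mu^-(dy')$ and dividing by the mass of $\mu^+$ gives $\|\mu Q\|_\kappa\le(1-\delta/6)\|\mu\|_\kappa$. So $Q$ is a contraction on the complete metric space of probability measures that integrate $V$. Let $\pi$ be its fixed point. By (a), $\pi P$ lies in the same space and is also fixed, so $\pi P=\pi$. For $n\ge km$,
\[\|P^n(y,\cdot)-\pi\|\le\|Q^k(y,\cdot)-\pi\|_\kappa\le(1-\delta/6)^k\big(2+\kappa V(y)+\kappa\pi(V)\big).\]
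This is the asserted rate. By dominated convergence, every invariant probability measure equals $\pi$.

Let $\pi(A)>0$, and let $\Omega_A$ be the event that the chain visits $A$ infinitely often. For every $y$ we have $h(y):=\PP_y(\Omega_A)\ge\limsup_nP^n(y,A)=\pi(A)$. By the Markov property and L\'evy's zero--one law, $h(Y_n)$ converges almost surely to the indicator of $\Omega_A$. Hence $h\equiv1$, and the chain is positive Harris recurrent.

Finally, by Davydov's formula \cite[Proposition 1]{Dav}, the mixing coefficients of a stationary Markov chain are $\beta(n)=\frac12\int\|P^n(y,\cdot)-\pi\|\,\pi(dy)$. This is at most $K\rho^n\pi(V)$.
\end{proof}

\end{document}
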